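\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\io}{\iota}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\Sm}{\Sigma}
\newcommand{\ph}{\varphi}
\newcommand{\rh}{\rho}
\newcommand{\ta}{\tau}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\T}{{\mathbf{T}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\Cu}{{\mathrm{Cu}}}
\newcommand{\QT}{{\mathrm{QT}}}
\newcommand{\rc}{{\mathrm{rc}}}
\newcommand{\mdim}{{\mathrm{mdim}}}
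\newcommand{\spec}{{\mathrm{sp}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\cl}[1]{\langle {#1} \rangle}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Cuntz semigroups of crossed products]{The Cuntz semigroup and
 the dynamical radius of comparison for crossed products by
 actions with Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 19K14, 37B05, 46L35, 46L80.}

\begin{document}

\begin{abstract}
We compute the purely positive part of the Cuntz semigroup of the
crossed product by an action $\af$ of an infinite amenable group on a
unital C*-algebra $A,$ when the action has Rokhlin towers with small
remainder and satisfies a minimality condition.
All free minimal actions of $\Z^d$ on compact metric spaces are
covered, whatever their mean dimension.
On the purely positive part, three relations coincide: dynamical Cuntz
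comparison, Cuntz comparison in the crossed product, and comparison of
F{\o}lner sums in the Cuntz semigroup of $A.$
It follows that the dynamical radius of comparison of Asadi-Vasfi and
Phillips is equal to the radius of comparison of the crossed product.
For a minimal homeomorphism it is therefore half the mean dimension.

We also show that one step dynamical Cuntz subequivalence is not
transitive, even for a minimal rotation.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We determine the purely positive part of the Cuntz semigroup of a
crossed product $C^* (G, A, \af)$ from the action on the Cuntz
semigroup of $A,$ for a class of actions of infinite amenable groups.
The hypothesis, which we call the tower property, holds for every
minimal homeomorphism of an infinite compact metric space.
It also holds for every free minimal action of $\Z^d,$ and for
automorphisms with the tracial Rokhlin property of simple C*-algebras
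with the corona factorization property.
The crossed products need not have strict comparison, so that traces
alone do not give the answer.

Bosa, Perera, Wu, and Zacharias~\cite{BPWZ} introduced the dynamical
Cuntz semigroup as a means of studying the Cuntz semigroup of a crossed
product.
It is built from a relation $\precsim_{\af},$ which allows one to cut a
positive element into pieces and to move the pieces by the action.
Asadi-Vasfi and Phillips~\cite{AP} used this relation to define the
dynamical radius of comparison $\rc (A, \af),$ with the Phillips-Toms
conjecture as one motivation.
The basic problem for both invariants is whether they lose information
about comparison in the crossed product.
We prove that, projections aside, they lose none when the action has
the tower property.

To be precise, let $A$ be an infinite dimensional unital C*-algebra with
a tracial state, let $\af$ have the tower property, and set
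$B = C^* (G, A, \af).$
Let $a$ and $b$ be positive matrices over $A,$ and suppose that $0$ is a
limit point of the spectrum of $b.$
Then $a \precsim_B b$ if and only if $a \precsim_{\af} b,$ and both
relations can be tested by comparing F{\o}lner sums in $A$
(Theorem~\ref{Order}).
For $G = \Z,$ the test is that for every $\ep > 0$ there be $n$ such that
\[
\bigoplus_{k = 0}^{n - 1} \af^k ( (a - \ep)_+ )
 \precsim_A \bigoplus_{k = 0}^{n - 1} \af^k (b).
\]
Every purely positive class in $\Cu (B)$ is the supremum of an
increasing sequence of classes from $A$ (Theorem~\ref{CuThm}), and
$\rc (A, \af) = \rc (B)$ (Theorem~\ref{RcThm}).
In combination with the recent computation of $\rc (B)$ in~\cite{OA},
this gives the dynamical form of the Phillips-Toms formula:
\[
\rc (C (X), \af) = \tfrac{1}{2} \, \mdim (h)
\]
for the action $\af$ induced by any minimal homeomorphism $h$ of an
infinite compact metric space $X.$

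The closest earlier results concern finite groups.
Gardella and Santiago~\cite{GS} computed the Cuntz semigroup of the
crossed product by an action with the Rokhlin property, and Asadi-Vasfi,
Golestani, and Phillips~\cite{AGP} computed its purely positive part
under the weak tracial Rokhlin property.
In the latter situation it is shown in~\cite{AP} that $\precsim_{\af}$
and $\precsim_B$ agree on the purely positive part, and that
$\rc (A, \af) \leq \rc (B).$
For infinite groups, it is shown in~\cite{AP} that a minimal action on a
zero dimensional space has $\rc (C (X), \af) = 0$ exactly when it has
comparison in the sense of Kerr~\cite{Kr}.
For a minimal homeomorphism, Phillips~\cite{Ph} identified the purely
positive part of $\Cu (B)$ with that of an orbit breaking subalgebra.
Upper bounds for $\rc (B)$ have been obtained from towers by
Niu~\cite{N1}, \cite{N2}, and, with noncommutative coefficients, by
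Elliott, Li, Niu, and Wang~\cite{ELNW}.

Several known methods enter the proofs.
Comparison of orbit sums inside towers goes back to Glasner and
Weiss~\cite{GW}.
Osaka and Phillips combined F{\o}lner averaging with approximation by
matrix algebras over the base of a tower to compare projections in
crossed products of algebras with real rank zero (Proposition~2.4,
Lemma~2.5, and Theorem~3.5 of~\cite{OP}).
Our Proposition~\ref{Approx} is a version of that approximation, and of
the one in~\cite{N1}.
Restricting a relation in the crossed product to a finite piece of an
orbit is the method of Giol and Kerr~\cite{GK}.
Two points are different here.
First, the sums are kept in the Cuntz semigroup and are never evaluated
on traces, which is why we get equivalences rather than estimates.
Second, the error terms must then be absorbed without any comparison
theorem for $A$ or $B.$
We absorb them into the F{\o}lner sums of an arbitrarily small element,
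using the exact tilings of~\cite{DHZ}.
We do not know whether every free minimal action of every amenable group
has the tower property.

Section~\ref{Sec:TP} contains the definition of the tower property and
its verification in the cases listed above.
Section~\ref{Sec:Tower} contains the two constructions which use towers.
The three sections after that deal with comparison of elements of $A,$
with the Cuntz semigroup, and with the radius of comparison.
Along the way we prove a cancellation theorem for $\Cu (B),$ and we
identify the quasitraces on $B$ with the invariant quasitraces on $A.$
In Section~\ref{Sec:Ex} we show by example that projections must be
excluded from the main theorems.
We also settle, in the negative, the question left open in Section~2
of~\cite{AP} of whether one step dynamical Cuntz subequivalence is
transitive.

\section{The tower property}\label{Sec:TP}

We first fix notation for ordinary and dynamical Cuntz comparison.
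Throughout the paper, $G$ is a countably infinite amenable group.

\begin{ntn}\label{CuNtn}
Let $A$ be a unital C*-algebra.
We write $\cK$ for the compact operators and $\Mi (A)$ for
$\bigcup_n M_n (A).$
For $a, b \in (\cK \otimes A)_+,$ we write $a \precsim_A b$ if $a$ is a
limit of elements $v b v^*,$ and $a \sim_A b$ if also $b \precsim_A a.$
The class of $a$ in the Cuntz semigroup $\Cu (A)$ is $\cl{a}.$
The relation $x \ll \cl{a}$ means that $x \leq \cl{(a - \ep)_+}$ for
some $\ep > 0,$ and $x$ is compact if $x \ll x.$
We call $a$ {\emph{purely positive}} if $0$ is a limit point of
$\spec (a).$
The direct sum of $n$ copies of $a$ is $1_n \otimes a.$
Matrices over $A$ are multiplied by elements of $A$ entrywise.
The compact space of normalized $2$-quasitraces on $A$ is $\QT (A),$
and $d_{\ta} (a) = \lim_n \ta (a^{1/n})$ for $\ta \in \QT (A).$
\end{ntn}

The following facts will often be used without comment.

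\begin{lem}\label{Facts}
Let $A$ be a unital C*-algebra, and let $a, b \in (\cK \otimes A)_+.$
\begin{itemize}
\item[(1)]
We have $a + b \precsim_A a \oplus b,$ with equivalence if $a b = 0.$
If $a$ is in the hereditary subalgebra generated by $b,$ then
$a \precsim_A b.$
\item[(2)]
We have $a \precsim_A b$ if and only if $(a - \ep)_+ \precsim_A b$ for
all $\ep > 0,$ and if and only if for every $\ep > 0$ there is $\dt > 0$
with $(a - \ep)_+ \precsim_A (b - \dt)_+.$
\item[(3)]
$(v^* v - \ep)_+ \sim_A (v v^* - \ep)_+$ for $v \in \cK \otimes A$ and
$\ep \geq 0.$
\item[(4)]
If $\ep > 0,$ then $(a - \ep)_+$ is Cuntz equivalent to an element of
$\Mi (A)_+.$
\item[(5)]
If $y$ is selfadjoint and $y \leq b,$ then $y_+ \precsim_A b.$
\item[(6)]
If $a \neq 0,$ then there is a nonzero $z \in A_+$ with $z \precsim_A a.$
\end{itemize}
\end{lem}

\begin{proof}
For (1) through~(4), see Section~1 of~\cite{Ph}.
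For~(5), we have $y_+^3 = y_+ y y_+ \leq y_+ b y_+.$
For~(6), take a nonzero diagonal entry of $a.$
\end{proof}

\begin{dfn}[\cite{BPWZ}; Section~2 of~\cite{AP}]\label{DynDfn}
Let $\af \colon G \to \Aut (A)$ be an action, and let
$a, b \in \Mi (A)_+.$
Then $a$ is {\emph{one step dynamically Cuntz subequivalent}} to $b,$
written $a \precsim_{\af, 0} b,$ if for every $\ep > 0$ there are
$\dt > 0,$ elements $g_1, \ldots, g_n \in G,$ and elements
$x_1, \ldots, x_n \in \Mi (A)_+$ such that
\[
(a - \ep)_+ \precsim_A \bigoplus_{j = 1}^n x_j
\andeqn
\bigoplus_{j = 1}^n \af_{g_j} (x_j) \precsim_A (b - \dt)_+.
\]
We write $a \precsim_{\af} b$ if for every $\ep > 0$ there is a finite
chain of one step subequivalences leading from $(a - \ep)_+$ to $b.$
We write $a \sim_{\af} b$ if also $b \precsim_{\af} a.$
\end{dfn}

By Section~2 of~\cite{AP}, the relation $\precsim_{\af}$ is transitive,
is implied by $\precsim_A,$ implies Cuntz subequivalence in the crossed
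product, and satisfies the analog of Lemma~\ref{Facts}(2).
It clearly respects direct sums, and $a \sim_{\af} \af_g (a)$ for all
$g \in G.$
We extend it to $(\cK \otimes A)_+$ by declaring that
$a \precsim_{\af} b$ if for every $\ep > 0$ there is $\dt > 0$ with
$(a - \ep)_+ \precsim_{\af} (b - \dt)_+.$
This makes sense by Lemma~\ref{Facts}(4).

\begin{ntn}\label{SumNtn}
Let $K, F \subset G$ be finite and nonempty.
We say that $F$ is {\emph{$(K, \dt)$-invariant}} if
$| K F \setminus F | \leq \dt | F |.$
A statement holds {\emph{for all sufficiently invariant $F$}} if there
are $K$ and $\dt > 0$ such that it holds for all $(K, \dt)$-invariant
$F.$
Set
\[
F^K = \{ g \in F \colon K g \subset F \}.
\]
Then $| F \setminus F^K | \leq | K | \cdot | K F \setminus F |.$
Also, since $G$ is infinite, sufficiently invariant sets have
arbitrarily large cardinality.

For $x \in \Cu (A)$ and finite $F \subset G,$ define the
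{\emph{F{\o}lner sum}}
\[
\Sm_F (x) = \sum_{g \in F} (\af_g^{-1})_* (x) \in \Cu (A),
\]
and abbreviate $\Sm_F (\cl{a})$ to $\Sm_F (a).$
For $c \in G$ we have $\Sm_{F c} (x) = (\af_c^{-1})_* (\Sm_F (x)).$
\end{ntn}

\begin{dfn}\label{TPDfn}
Let $A$ be a unital C*-algebra.
An action $\af \colon G \to \Aut (A)$ is {\emph{strongly minimal}} if for
every nonzero $z \in A_+$ there is a finite set $K \subset G$ with
$\cl{1} \leq \Sm_K (z).$

It has the {\emph{tower property}} if it is strongly minimal and the
following holds.
For every finite nonempty set $K \subset G,$ every $\dt > 0,$ and every
nonzero $z \in A_+,$ there are $(K, \dt)$-invariant sets
$F_1, \ldots, F_m$ such that, for every finite set $S \subset A$ and
every $\rh > 0,$ there are positive contractions
$f_1, \ldots, f_m \in A$ satisfying:
\begin{itemize}
\item[(1)]
$\| \af_g (f_l) \af_h (f_k) \| < \rh$ whenever $g \in F_l,$ $h \in F_k,$
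and $(l, g) \neq (k, h).$
\item[(2)]
$\| f_l s - s f_l \| < \rh$ for $1 \leq l \leq m$ and $s \in S.$
\item[(3)]
The element $e = \sum_{l = 1}^m \sum_{g \in F_l} \af_g (f_l)$ satisfies
$(1 - \rh - e)_+ \precsim_{\af} z.$
\end{itemize}
We call $F_1, \ldots, F_m$ {\emph{shapes for $(K, \dt, z)$}}.
\end{dfn}

A strongly minimal action is minimal, that is, $A$ has no nontrivial
invariant ideals.

Let $G$ act on a compact metric space $X,$ and set
$\af_g (f) (x) = f (g^{-1} x)$ for $f \in C (X).$
The action has the {\emph{uniform Rokhlin property}}~\cite{N1} if for all
$K,$ $\dt > 0,$ and $\et > 0$ there are open sets $W_l$ and
$(K, \dt)$-invariant sets $F_l,$ for $1 \leq l \leq m,$ such that the
sets $g W_l,$ for $1 \leq l \leq m$ and $g \in F_l,$ are disjoint, and
the complement of their union has measure less than $\et$ for every
invariant probability measure.
It has {\emph{comparison}}~\cite{Kr} if, whenever $U$ and $V$ are open
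and $\mu (U) < \mu (V)$ for every invariant probability measure $\mu,$
each compact subset of $U$ is covered by finitely many open sets $U_j$
which have disjoint translates $g_j U_j \subset V.$

\begin{prp}\label{CommTP}
Let $G$ act minimally on a compact metric space $X,$ with the uniform
Rokhlin property and comparison.
Then the action on $C (X)$ has the tower property.
In particular, this is so for every free minimal action of $\Z^d.$
\end{prp}

\begin{proof}
Let $z \in C (X)_+$ be nonzero, and set $V = \{ x \colon z (x) > 0 \}.$
Finitely many translates of $V$ cover $X.$
The sum of the corresponding translates of $z$ is invertible, so the
action is strongly minimal.
It also follows that there is $\et > 0$ with $\mu (V) \geq \et$ for every
invariant probability measure $\mu.$

Given $K$ and $\dt,$ choose $W_l$ and $F_l$ as in the uniform Rokhlin
property, and let $R$ be the complement of the union of the sets
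$g W_l.$
Let $R_1 \supset R_2 \supset \cdots$ be closed neighborhoods of $R$ with
intersection $R.$
The sets of invariant probability measures $\mu$ with
$\mu (R_j) \geq \et$ are compact, decrease, and have empty intersection.
So $R$ has an open neighborhood $U$ with $\mu (U) < \et$ for all
invariant $\mu.$
The sets $g W_l \setminus U$ form a finite partition of $X \setminus U$
into relatively open sets, so they are compact.
Choose $f_l \colon X \to [0, 1],$ continuous and supported in $W_l,$
which is equal to $1$ on $g^{-1} (g W_l \setminus U)$ for all
$g \in F_l.$

Conditions (1) and~(2) hold for all $S$ and $\rh.$
Since $e = 1$ off $U,$ the function $r = (1 - \rh - e)_+$ has compact
support contained in $U.$
Cover the support by open sets $U_j$ with disjoint translates
$g_j U_j \subset V,$ and choose $x_j \in C (X)_+$ which is nonzero
exactly on $U_j.$
Then $r \precsim_{C (X)} \bigoplus_j x_j$ and
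$\bigoplus_j \af_{g_j} (x_j) \precsim_{C (X)} z.$
This gives~(3).

Free minimal actions of $\Z^d$ have the uniform Rokhlin property
by~\cite{N2}, and have comparison by Theorem~A of~\cite{Nr}.
\end{proof}

In the next result, the corona factorization property is used only
through the following consequence, proved in Section~5 of~\cite{OPR}.
If $k \in \N$ and $y_1, y_2, \ldots \in \Mi (A)_+$ satisfy
$\cl{1} \leq k \cl{y_j}$ for all $j,$ then
$\cl{1} \leq \cl{y_1} + \cdots + \cl{y_n}$ for some $n.$

\begin{prp}\label{TRPTP}
Let $A$ be a stably finite simple unital C*-algebra with the corona
factorization property.
If $\af \in \Aut (A)$ has the tracial Rokhlin property
(Definition~1.1 of~\cite{OP}), then the action of $\Z$ which it generates
has the tower property.
\end{prp}

\begin{proof}
Let $z \in A_+$ be nonzero.
By simplicity there is $k$ with $\cl{1} \leq k \cl{z}.$
Then $\cl{1} \leq k \cl{\af^{-j} (z)}$ for all $j,$ and strong minimality
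follows.

Given $K$ and $\dt,$ use a single $(K, \dt)$-invariant shape
$\{ 0, 1, \ldots, n \}.$
Given $S$ and $\rh,$ set $\ep = \rh / (n + 1)^2.$
The tracial Rokhlin property gives orthogonal projections
$e_0, \ldots, e_n$ which commute with the elements of $S$ to within
$\ep,$ such that $\| \af (e_j) - e_{j + 1} \| < \ep$ for $j < n,$ and
such that $1 - \sum_j e_j \precsim_A z.$
Take $f_1 = e_0.$
Then $\| \af^j (f_1) - e_j \| \leq n \ep$ for $0 \leq j \leq n,$ which
gives~(1), and~(2) is clear.
Moreover, $1 - \rh - e \leq 1 - \sum_j e_j,$ so~(3) follows from
Lemma~\ref{Facts}(5).
\end{proof}

\begin{ntn}\label{Stand}
From here through Section~\ref{Sec:Rc}, $A$ is an infinite dimensional
unital C*-algebra which has a tracial state, and
$\af \colon G \to \Aut (A)$ has the tower property.
We set $B = C^* (G, A, \af).$
The standard unitaries in $B$ are $u_g,$ the standard conditional
expectation is $E \colon B \to A,$ and the inclusion is
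$\io \colon A \to B.$

Since $G$ is amenable, $A$ has an invariant tracial state $\ta_0.$
It is faithful by minimality, so $\sm_0 = \ta_0 \circ E$ is a faithful
tracial state on $B.$
If $c \precsim_B (c - \ep)_+,$ then
$d_{\sm_0} (c) = d_{\sm_0} ((c - \ep)_+) < \infty,$ and so
$\spec (c) \cap (0, \ep) = \varnothing.$
Hence, over both $A$ and $B,$ a positive element is purely positive
exactly when its class is not compact.
We write $\Cu_+ (A)$ and $\Cu_+ (B)$ for the subsemigroups consisting of
these classes.
\end{ntn}

We close the section with two consequences of strong minimality.

\begin{lem}\label{Small}
Let $x \in M_n (A)_+$ be nonzero and let $N \in \N.$
Then ${\overline{x M_n (A) x}}$ contains a purely positive element $y$
with $\| y \| = 1$ and $1_N \otimes y \precsim_{\af} x.$
\end{lem}

\begin{proof}
Every nonzero hereditary subalgebra of $M_n (A)$ is infinite dimensional.
Otherwise, $A$ would have an ideal isomorphic to the compact operators on
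some Hilbert space.
The distinct translates of this ideal would be orthogonal, and by
minimality $A$ would be their direct sum.
Since $A$ is unital, it would then be finite dimensional.

It follows that every nonzero hereditary subalgebra contains an infinite
sequence of orthogonal positive elements $x_j$ of norm one, and hence
the purely positive element $\sum_{j = 1}^{\infty} 2^{1 - j} x_j.$
Choose such a sequence in ${\overline{x M_n (A) x}},$ and set
$y_1 = x_1.$
Given a nonzero positive element $y_{j - 1},$ minimality provides
$g \in G$ and $v \in M_n (A)$ with
$w = y_{j - 1} v \af_g (x_j) \neq 0.$
Set $y_j = w w^*.$
Then $y_j$ is in the hereditary subalgebra generated by $y_{j - 1},$ and
$y_j \sim_A w^* w \precsim_{\af} x_j.$
Take $y$ to be purely positive, of norm one, and in the hereditary
subalgebra generated by $y_N.$
Then
$1_N \otimes y \precsim_{\af} \bigoplus_{j = 1}^N x_j \precsim_A x.$
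\end{proof}

\begin{lem}\label{Full}
Let $z \in A_+$ be nonzero.
Then there is $\et > 0$ such that, for all sufficiently invariant $F$
and all integers $N$ with $0 \leq N \leq \et | F |,$ we have
$N \cl{1} \leq \Sm_F (z).$
\end{lem}

\begin{proof}
Choose $K$ with $\cl{1} \leq \Sm_K (z),$ and set $\et = 1 / (2 | K |^2).$
Let $F$ be so invariant that $| F^K | \geq \frac{1}{2} | F |.$
Choose a maximal set $C \subset F^K$ such that the sets $K c,$ for
$c \in C,$ are disjoint.
Then $F^K \subset K^{-1} K C,$ so $| C | \geq \et | F |.$
Finally,
\[
\Sm_F (z) \geq \sum_{c \in C} (\af_c^{-1})_* (\Sm_K (z))
 \geq | C | \cdot \cl{1}.
\qedhere
\]
\end{proof}

\section{Rokhlin towers and F{\o}lner sums}\label{Sec:Tower}

This section contains all our uses of towers.
In Proposition~\ref{SumToDyn}, we turn inequalities between F{\o}lner
sums into dynamical subequivalences.
In Proposition~\ref{Approx}, we show that a positive element of the
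crossed product has, up to a small error, the Cuntz class of a matrix
over $A.$

We use the following convention in the proofs.
Suppose $F_1, \ldots, F_m$ and $S$ are fixed, and $f_1, \ldots, f_m$
satisfy Conditions (1) and~(2) of Definition~\ref{TPDfn}.
For expressions $p$ and $q$ in the elements $f_l,$ we write $p \approx q$
if $\| p - q \|$ has a bound which does not depend on the $f_l$ and which
tends to $0$ as $\rh \to 0.$
We always set $t_l = f_l^{1/2}.$
Approximating the square root by polynomials with no constant term, we
get
\[
t_l s \approx s t_l
\andeqn
\af_g (t_l) \af_h (t_k) \approx 0
\]
for $s \in S$ and for $g \in F_l$ and $h \in F_k$ with
$(l, g) \neq (k, h).$

\begin{lem}\label{Cut}
Let $a, b \in M_n (A)_+,$ and for $1 \leq l \leq m$ let
$D_l \subset F_l$ be finite subsets of $G$ such that
$\Sm_{D_l} (a) \leq \Sm_{F_l} (b).$
Let $\ep > 0.$
Then there are a finite set $S \subset A$ and $\rh > 0$ with the
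following property.
If $f_1, \ldots, f_m$ are positive contractions satisfying Conditions
(1) and~(2) of Definition~\ref{TPDfn}, and
$d = \sum_l \sum_{g \in D_l} \af_g (f_l),$ then
\[
( a^{1/2} d a^{1/2} - \ep )_+ \precsim_{\af} b.
\]
\end{lem}

\begin{proof}
Set $a_l = \bigoplus_{g \in D_l} \af_g^{-1} (a)$ and
$b_l = \bigoplus_{g \in F_l} \af_g^{-1} (b).$
Choose rectangular matrices $v_l$ over $A,$ and then $\gm > 0,$ such that
for all $l$ we have
\[
\| v_l b_l v_l^* - a_l \| < \tfrac{1}{4} \ep
\andeqn
\gm \| v_l \|^2 < \tfrac{1}{4} \ep.
\]
Let $S$ consist of the entries of all the matrices $a_l,$ $b_l,$ and
$v_l.$
Then
\[
t_l v_l b_l v_l^* t_l \approx v_l t_l b_l t_l v_l^*
 \leq v_l (t_l b_l t_l - \gm)_+ v_l^* + \gm \| v_l \|^2.
\]
For small enough $\rh$ it follows that
$t_l a_l t_l - \frac{1}{2} \ep \leq v_l (t_l b_l t_l - \gm)_+ v_l^*,$
so Lemma~\ref{Facts}(5) gives
\begin{equation}\label{Base}
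( t_l a_l t_l - \tfrac{1}{2} \ep )_+ \precsim_A (t_l b_l t_l - \gm)_+.
\end{equation}

Let $w$ be the block column with entries $1_n \otimes \af_g (t_l),$ for
$1 \leq l \leq m$ and $g \in F_l.$
Let $w_0$ be defined in the same way using $D_l$ in place of $F_l.$
For $g \in F_l$ we have $\af_g (t_l) b \approx b \af_g (t_l),$ because
the entries of $\af_g^{-1} (b)$ are in $S.$
The same holds for $a$ when $g \in D_l.$
Therefore
\[
w b w^* \approx \bigoplus_l \bigoplus_{g \in F_l}
          \af_g (t_l) b \af_g (t_l)
\andeqn
w_0 a w_0^* \approx \bigoplus_l \bigoplus_{g \in D_l}
          \af_g (t_l) a \af_g (t_l).
\]
Also $a^{1/2} d a^{1/2} = (w_0 a^{1/2})^* (w_0 a^{1/2}).$
For small enough $\rh,$ parts (3) and~(5) of Lemma~\ref{Facts} now give
\begin{align*}
( a^{1/2} d a^{1/2} - \ep )_+
& \sim_A ( w_0 a w_0^* - \ep )_+ \\
& \precsim_A \bigoplus_l \bigoplus_{g \in D_l}
      \big( \af_g (t_l) a \af_g (t_l) - \tfrac{1}{2} \ep \big)_+
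  \sim_{\af} \bigoplus_l ( t_l a_l t_l - \tfrac{1}{2} \ep )_+
\end{align*}
and
\[
\bigoplus_l (t_l b_l t_l - \gm)_+
 \sim_{\af} \bigoplus_l \bigoplus_{g \in F_l}
      \big( \af_g (t_l) b \af_g (t_l) - \gm \big)_+
 \precsim_A w b w^* \precsim_A b.
\]
Joining these two chains by means of~(\ref{Base}) proves the lemma.
\end{proof}

\begin{prp}\label{SumToDyn}
Let $a, b \in \Mi (A)_+,$ and suppose that $\Sm_F (a) \leq \Sm_F (b)$ for
all sufficiently invariant $F.$
Then $a \precsim_{\af} b \oplus z$ for every nonzero $z \in A_+.$
\end{prp}

\begin{proof}
We may assume $a, b \in M_n (A)$ and $\| a \| \leq 1.$
By Lemma~\ref{Small} there is a nonzero $y \in A_+$ with
$1_n \otimes y \precsim_{\af} z.$
Choose $K$ and $\dt$ such that the hypothesis holds for all
$(K, \dt)$-invariant sets, and let $F_1, \ldots, F_m$ be shapes for
$(K, \dt, y).$

Let $\ep > 0.$
Apply Lemma~\ref{Cut} with $D_l = F_l,$ getting $S$ and $\rh \leq \ep.$
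Let $f_1, \ldots, f_m$ and $e$ be as in Definition~\ref{TPDfn}, and set
$r = (1 - \rh - e)_+.$
Then $1 \leq e + r + \ep,$ so
\[
a - 2 \ep \leq ( a^{1/2} e a^{1/2} - \ep )_+ + a^{1/2} r a^{1/2}.
\]
By Lemmas \ref{Facts}(5) and~\ref{Cut}, and since $r \precsim_{\af} y,$
\[
(a - 2 \ep)_+ \precsim_{\af} b \oplus (1_n \otimes r)
 \precsim_{\af} b \oplus z.
\]
As $\ep$ is arbitrary, the result follows.
\end{proof}

\begin{prp}\label{Approx}
Let $c \in (\cK \otimes B)_+,$ let $\ep > 0,$ and let $z \in A_+$ be
nonzero.
Then there is $a \in \Mi (A)_+$ such that
\[
a \precsim_B c \andeqn (c - \ep)_+ \precsim_B a \oplus z.
\]
\end{prp}

\begin{proof}
By parts (2) and~(4) of Lemma~\ref{Facts}, we may assume that
$c \in M_n (B)_+$ and $\| c \| \leq 1.$
It is enough to get the conclusion with $6 \ep$ in place of $\ep.$

Choose a nonzero $y \in A_+$ with $1_{2 n} \otimes y \precsim_{\af} z.$
Choose a finite nonempty set $K \subset G$ and a positive element
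$c' = \sum_{s \in K} c_s u_s,$ with $c_s \in M_n (A),$ such that
$\| c - c' \| < \ep.$
By Lemma~\ref{Full}, all sufficiently invariant $F$ satisfy
$F^K \neq \varnothing$ and
\[
\Sm_{F \setminus F^K} (1) = | F \setminus F^K | \cdot \cl{1}
 \leq \Sm_F (y).
\]
Use Definition~\ref{TPDfn}, with $y$ in place of $z,$ to choose shapes
$F_1, \ldots, F_m$ which are this invariant.
Apply Lemma~\ref{Cut} with $1$ and $y$ in place of $a$ and $b,$ and with
$D_l = F_l \setminus F_l^K.$
Enlarge the resulting set $S$ so that it contains the entries of
$\af_g^{-1} (c_s)$ for all $s \in K$ and $g \in \bigcup_l F_l.$
We may decrease the resulting number $\rh$ as much as we like, and we
require $\rh \leq \ep.$

Let $f_1, \ldots, f_m$ and $e$ be as in Definition~\ref{TPDfn}.
Set
\[
e_0 = \sum_l \sum_{g \in F_l^K} \af_g (f_l)
\andeqn
r = (e - e_0 - \ep)_+ + (1 - \rh - e)_+.
\]
Then Lemma~\ref{Cut} and Condition~(3) give
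\begin{equation}\label{Rem}
r \precsim_{\af} y \oplus y
\andeqn
1 \leq e_0 + r + 2 \ep.
\end{equation}

Let $v$ be the block column with entries $1_n \otimes t_l u_g^*,$ for
$1 \leq l \leq m$ and $g \in F_l^K.$
Then $v^* v = 1_n \otimes e_0.$
The diagonal entries of $v v^*$ are contractions, and its other entries
are $\approx 0.$
So $\| v \|^2 \leq \frac{3}{2}$ if $\rh$ is small.
The block entry of $v c' v^*$ in row $(l, g)$ and column $(k, h)$ is
\[
\sum_{s \in K} t_l \af_g^{-1} (c_s) u_{g^{-1} s h} t_k
 \approx \sum_{s \in K}
  \af_g^{-1} \big( c_s \, \af_g (t_l) \, \af_{s h} (t_k) \big)
      u_{g^{-1} s h}.
\]
Here $s h \in F_k,$ because $h \in F_k^K.$
So the term indexed by $s$ is $\approx 0$ unless $(l, g) = (k, s h),$ and
in that case it is in $M_n (A).$
Hence the positive element $a' = E (v c' v^*) \in \Mi (A)$ satisfies
$a' \approx v c' v^*.$
We may therefore take $\rh$ so small that $\| v c v^* - a' \| < 2 \ep.$

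Set $a = (a' - 2 \ep)_+.$
Since $a' - 2 \ep \leq v c v^*$ and $v c v^* - 4 \ep \leq a,$
Lemma~\ref{Facts} gives $a \precsim_B c$ and
\[
( c^{1/2} e_0 c^{1/2} - 4 \ep )_+ \sim_B ( v c v^* - 4 \ep )_+
 \precsim_B a.
\]
By~(\ref{Rem}) we have
\[
c - 6 \ep \leq ( c^{1/2} e_0 c^{1/2} - 4 \ep )_+ + c^{1/2} r c^{1/2}.
\]
Thus
$(c - 6 \ep)_+ \precsim_B a \oplus (1_{2 n} \otimes y)
 \precsim_B a \oplus z.$
\end{proof}

\section{Comparison of coefficients in crossed products}\label{Sec:Order}

In this section, we show that dynamical Cuntz comparison, comparison in
$B,$ and comparison of F{\o}lner sums all agree when the larger element
is purely positive.
The first lemma is a converse to Proposition~\ref{SumToDyn}.
It needs no towers.

\begin{lem}\label{CPToSum}
Let $a, b \in M_n (A)_+$ satisfy $a \precsim_B b,$ and let $\ep > 0.$
\begin{itemize}
\item[(1)]
There is a finite set $K \subset G$ such that, for every finite set
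$F \subset G,$
\[
\Sm_F ( (a - \ep)_+ )
 \leq \Sm_F (b) + n | K F \setminus F | \cdot \cl{1}.
\]
\item[(2)]
If $z \in A_+$ is nonzero, then
$\Sm_F ( (a - \ep)_+ ) \leq \Sm_F (b \oplus z)$ for all sufficiently
invariant $F.$
\item[(3)]
$d_{\ta} (a) \leq d_{\ta} (b)$ for every invariant $\ta \in \QT (A).$
\end{itemize}
\end{lem}

\begin{proof}
Choose a finite sum $v = \sum_{s \in K} v_s u_s,$ with
$v_s \in M_n (A),$ such that $\| v^* b v - a \| < \ep.$
Let $\pi$ be the regular representation of $M_n (B)$ on the Hilbert
module $l^2 (G, M_n (A)),$ so that $\pi (c)$ has matrix entries
$\pi (c)_{g, h} = E (u_g^* c u_h).$
Then $\pi (a)$ and $\pi (b)$ are diagonal, with entries $\af_g^{-1} (a)$
and $\af_g^{-1} (b),$ and $\pi (v)_{g, h} = 0$ unless $g \in K h.$
Let $w$ be the submatrix of $\pi (v)$ with rows in $K F$ and columns in
$F.$
Compressing $\pi (v^* b v - a)$ to the coordinates in $F,$ we get
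\[
\bigg\| w^* \bigg( \bigoplus_{g \in K F} \af_g^{-1} (b) \bigg) w
  - \bigoplus_{g \in F} \af_g^{-1} (a) \bigg\| < \ep.
\]
So $\Sm_F ( (a - \ep)_+ ) \leq \Sm_{K F} (b).$
Since $\cl{b} \leq n \cl{1},$ this proves~(1).
Part~(2) follows from~(1) and Lemma~\ref{Full}.
For~(3), apply $d_{\ta}$ to~(1), divide by $| F |,$ let $F$ run through a
F{\o}lner sequence, and let $\ep \to 0.$
\end{proof}

We say that finite sets $T_1, \ldots, T_m \subset G$ {\emph{tile}} $G$ if
$G$ has a partition into sets of the form $T_i c,$ with $c \in G.$
Downarowicz, Huczek, and Zhang~\cite{DHZ} proved that for all $K$ and
$\dt > 0$ there are finitely many $(K, \dt)$-invariant sets which tile
$G.$
The integer $N$ in the next lemma will be zero until we reach
Theorem~\ref{Cancel}.

\begin{lem}\label{Tile}
Let $a, b \in M_n (A)_+,$ let $T_1, \ldots, T_m$ tile $G,$ and let
$N \geq 0$ be an integer.
Suppose that
\[
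\Sm_{T_i} (a) + N \cl{1} \leq \Sm_{T_i} (b) + N \cl{1}
\]
for $1 \leq i \leq m.$
Let $z \in A_+$ be nonzero.
Then $\Sm_F (a) \leq \Sm_F (b \oplus z)$ for all sufficiently invariant
$F.$
\end{lem}

\begin{proof}
Fix a partition of $G$ into tiles $T_i c.$
Applying $\af_c^{-1}$ shows that the assumed inequality holds for every
tile.
Given a finite set $F,$ let $F'$ be the union of the tiles contained in
$F.$
Replacing $a$ by $b$ on one tile at a time, and using the same summand
$N \cl{1}$ at each step, we get
\[
\Sm_{F'} (a) + N \cl{1} \leq \Sm_{F'} (b) + N \cl{1}.
\]
Set $K = \bigcup_i T_i T_i^{-1}.$
The tile containing an element $g$ is a subset of $K g,$ so
$F^K \subset F'.$
Therefore
\[
\Sm_F (a) \leq \Sm_F (b) + \big( N + n | F \setminus F^K | \big) \cl{1}.
\]
For any $\et > 0,$ the coefficient of $\cl{1}$ is at most $\et | F |$ for
all sufficiently invariant $F.$
So Lemma~\ref{Full} finishes the proof.
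\end{proof}

\begin{thm}\label{Order}
Adopt Notation~\ref{Stand}.
Let $a, b \in (\cK \otimes A)_+,$ with $b$ purely positive.
Then the following are equivalent:
\begin{itemize}
\item[(1)]
$a \precsim_{\af} b.$
\item[(2)]
$a \precsim_B b.$
\item[(3)]
For every $\ep > 0,$ we have $\Sm_F ( (a - \ep)_+ ) \leq \Sm_F (b)$ for
all sufficiently invariant $F.$
\item[(4)]
For every $\ep > 0,$ there are finite sets $T_1, \ldots, T_m$ which tile
$G$ and satisfy $\Sm_{T_i} ( (a - \ep)_+ ) \leq \Sm_{T_i} (b)$ for
$1 \leq i \leq m.$
\end{itemize}
\end{thm}

\begin{proof}
Using Lemma~\ref{Facts}(4), we treat $(a - \ep)_+$ and $(b - \dt)_+$ as
elements of $\Mi (A)_+$ when $\ep, \dt > 0.$
We already know that (1) implies~(2), and (3) implies~(4)
by~\cite{DHZ}.

Assume~(2), and let $\ep > 0.$
Choose $\dt > 0$ with $(a - \frac{1}{2} \ep)_+ \precsim_B (b - \dt)_+.$
Since $b$ is purely positive, there is a continuous function
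$\ph \geq 0,$ supported in $(0, \dt),$ with $\ph (b) \neq 0.$
Choose a nonzero $z \in A_+$ with $z \precsim_A \ph (b).$
Then $(b - \dt)_+ \oplus z \precsim_A b.$
Since $\cl{(a - \ep)_+} \ll \cl{(a - \frac{1}{2} \ep)_+},$
Lemma~\ref{CPToSum}(2) gives
\[
\Sm_F ( (a - \ep)_+ ) \leq \Sm_F ( (b - \dt)_+ \oplus z ) \leq \Sm_F (b)
\]
for all sufficiently invariant $F.$
This is~(3).

Assume~(4), let $\ep > 0,$ and let $T_1, \ldots, T_m$ be as there.
By Lemma~\ref{Facts}(2), and because there are only finitely many sets
$T_i,$ there is a single $\dt > 0$ such that
\[
\Sm_{T_i} ( (a - 2 \ep)_+ ) \leq \Sm_{T_i} ( (b - \dt)_+ )
\]
for all $i.$
Choose $\dt' \in (0, \dt)$ such that $(\dt', \dt)$ contains two points of
$\spec (b).$
Using functions with disjoint supports in $(\dt', \dt),$ we find as above
nonzero $z_1, z_2 \in A_+$ such that
\[
(b - \dt)_+ \oplus z_1 \oplus z_2 \precsim_A (b - \dt')_+.
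\]
By Lemma~\ref{Tile}, we have
$\Sm_F ( (a - 2 \ep)_+ ) \leq \Sm_F ( (b - \dt)_+ \oplus z_1 )$ for all
sufficiently invariant $F.$
Proposition~\ref{SumToDyn} then gives
\[
(a - 2 \ep)_+ \precsim_{\af} (b - \dt)_+ \oplus z_1 \oplus z_2
 \precsim_A (b - \dt')_+.
\]
Since $\ep$ is arbitrary, (1) holds.
\end{proof}

\begin{cor}\label{Birkhoff}
Suppose $G = \Z,$ and write $\af$ also for the generator of the action.
Let $a, b \in (\cK \otimes A)_+,$ with $b$ purely positive.
Then $a \precsim_B b$ if and only if for every $\ep > 0$ there is
$n \geq 1$ such that
\[
\bigoplus_{k = 0}^{n - 1} \af^k ( (a - \ep)_+ )
 \precsim_A \bigoplus_{k = 0}^{n - 1} \af^k (b).
\]
\end{cor}

\begin{proof}
The intervals $\{ - n + 1, \ldots, 0 \}$ form a F{\o}lner sequence, and
each of them tiles $\Z.$
Use Conditions (3) and~(4) of Theorem~\ref{Order}.
\end{proof}

\section{The Cuntz semigroup of crossed products}\label{Sec:Cu}

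In this section, we describe $\Cu_+ (B)$ in terms of the action of $G$ on
$\Cu (A).$
As an application, we show that projections can be cancelled from Cuntz
subequivalences in $B$ whose right side is purely positive.

\begin{lem}\label{Below}
For every nonzero $c \in (\cK \otimes B)_+$ there is a purely positive
element $z \in A_+$ with $z \precsim_B c.$
In particular, $B$ is simple.
\end{lem}

\begin{proof}
Choose $\ep > 0$ with $(c - \ep)_+ \neq 0.$
Since $\sm_0$ is faithful, Lemma~\ref{Small} gives a nonzero $y \in A_+$
with $d_{\sm_0} (y) < d_{\sm_0} ( (c - \ep)_+ ).$
By Proposition~\ref{Approx}, there is $a \in \Mi (A)_+$ with
$a \precsim_B c$ and $(c - \ep)_+ \precsim_B a \oplus y.$
The choice of $y$ forces $a \neq 0.$
Now apply Lemmas \ref{Facts}(6) and~\ref{Small}.
The last statement follows because, by minimality, every nonzero element
of $A$ is full in $B.$
\end{proof}

\begin{dfn}\label{SeqDfn}
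For $x, y \in \Cu (A),$ write $x \preceq y$ if for every $x' \ll x$ we
have $\Sm_F (x') \leq \Sm_F (y)$ for all sufficiently invariant $F.$

Consider the sequences $(x_k)$ in $\Cu_+ (A)$ with
$x_1 \preceq x_2 \preceq \cdots,$ added termwise.
Write $(x_k) \leq (y_k)$ if for every $k$ and every $x' \ll x_k$ there is
$l$ with $x' \preceq y_l.$
Let $L (A, \af)$ be the result of identifying $(x_k)$ and $(y_k)$ whenever
$(x_k) \leq (y_k)$ and $(y_k) \leq (x_k).$
\end{dfn}

This definition refers only to the ordered semigroup $\Cu (A)$ and the
action of $G$ on it.

\begin{thm}\label{CuThm}
Adopt Notation~\ref{Stand}.
Then $L (A, \af)$ is an ordered semigroup, and the formula
$(x_k) \mapsto \sup_k \io_* (x_k)$ defines an isomorphism of ordered
semigroups $L (A, \af) \to \Cu_+ (B).$
\end{thm}

\begin{proof}
For $x \in \Cu (A)$ and $y \in \Cu_+ (A),$ Theorem~\ref{Order} says that
$x \preceq y$ if and only if $\io_* (x) \leq \io_* (y).$
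So the sequences in Definition~\ref{SeqDfn} are those whose images in
$\Cu_+ (B)$ increase.
They are therefore closed under addition, and the map is defined and
additive.
If the supremum of such a sequence were compact, it would equal one of
the terms.
So the map takes values in $\Cu_+ (B).$

The map $\io_*$ preserves $\ll$ and suprema of increasing sequences.
Hence $\sup_k \io_* (x_k) \leq \sup_l \io_* (y_l)$ if and only if for
every $k$ and every $x' \ll x_k$ there is $l$ with
$\io_* (x') \leq \io_* (y_l).$
This is the condition $(x_k) \leq (y_k).$
Thus $L (A, \af)$ is an ordered semigroup and the map is an order
embedding.

For surjectivity, let $c \in (\cK \otimes B)_+$ be purely positive.
We claim that for every $\ep > 0$ there are
$\dt \in (0, \frac{1}{2} \ep)$ and a purely positive
$a \in \Mi (A)_+$ such that
\[
(c - \ep)_+ \precsim_B a \precsim_B (c - \dt)_+.
\]
Choose $\dt > 0,$ and a continuous function $\ph \geq 0$ supported in
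$(\dt, \frac{1}{2} \ep),$ such that $\ph (c) \neq 0.$
By Lemma~\ref{Below} there is a purely positive $z \in A_+$ with
$z \precsim_B \ph (c).$
Proposition~\ref{Approx}, applied to $(c - \frac{1}{2} \ep)_+,$ gives
$a_0 \in \Mi (A)_+$ with $a_0 \precsim_B (c - \frac{1}{2} \ep)_+$ and
$(c - \ep)_+ \precsim_B a_0 \oplus z.$
Then $a = a_0 \oplus z$ is purely positive, and
\[
a \precsim_B (c - \tfrac{1}{2} \ep)_+ + \ph (c) \precsim_B (c - \dt)_+.
\]
The claim follows.
Applying it repeatedly, we get $\ep_k \to 0$ and purely positive elements
$a_k$ with
$(c - \ep_k)_+ \precsim_B a_k \precsim_B (c - \ep_{k + 1})_+.$
The sequence $(\cl{a_k})$ is mapped to $\cl{c}.$
\end{proof}

For the actions in Proposition~\ref{CommTP} which are free, the next
result also follows from the theorem of Li and Niu~\cite{LN} that $B$ has
stable rank one.
Our proof makes no use of the stable rank of $A$ or of $B.$

\begin{thm}\label{Cancel}
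Adopt Notation~\ref{Stand}.
Let $c, d \in (\cK \otimes B)_+,$ with $d$ purely positive, and let
$p \in \Mi (B)$ be a projection.
If $c \oplus p \precsim_B d \oplus p,$ then $c \precsim_B d.$
\end{thm}

\begin{proof}
Adding a complement of $p$ to both sides, we may assume $p = 1_k.$
Let $\ep \in (0, 1).$
Choose $\dt > 0$ such that
$(c - \ep)_+ \oplus 1_k \precsim_B (d - 2 \dt)_+ \oplus 1_k.$
Since $d$ is purely positive, Lemmas \ref{Below} and~\ref{Small} give a
nonzero $y \in A_+$ with
\[
(d - \dt)_+ \oplus (1_5 \otimes y) \precsim_B d.
\]
By Proposition~\ref{Approx}, there are $a, b \in \Mi (A)_+$ such that
\[
a \precsim_B (c - \ep)_+, \qquad (c - 2 \ep)_+ \precsim_B a \oplus y,
\]
and
\[
b \precsim_B (d - \dt)_+, \qquad (d - 2 \dt)_+ \precsim_B b \oplus y.
\]
Thus $a \oplus 1_k \precsim_B b \oplus y \oplus 1_k.$

Let $\gm \in (0, 1).$
By Lemma~\ref{CPToSum}(2), all sufficiently invariant sets $T$ satisfy
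\[
\Sm_T ( (a - \gm)_+ ) + k | T | \cdot \cl{1}
 \leq \Sm_T (b \oplus y \oplus y) + k | T | \cdot \cl{1}.
\]
By~\cite{DHZ}, finitely many such sets $T_1, \ldots, T_m$ tile $G.$
Lemma~\ref{Tile}, with $N = k \max_i | T_i |,$ shows that
$\Sm_F ( (a - \gm)_+ ) \leq \Sm_F (b \oplus (1_3 \otimes y))$ for all
sufficiently invariant $F.$
So $(a - \gm)_+ \precsim_{\af} b \oplus (1_4 \otimes y)$ by
Proposition~\ref{SumToDyn}.
Letting $\gm \to 0,$ we get
\[
(c - 2 \ep)_+ \precsim_B a \oplus y
 \precsim_B b \oplus (1_5 \otimes y) \precsim_B d.
\]
Now let $\ep \to 0.$
\end{proof}

\section{Radius of comparison of crossed products}\label{Sec:Rc}

In this section, we show that $\rc (A, \af) = \rc (B),$ and we compute
$\rc (A, \af)$ for minimal homeomorphisms.

Let $\QT (A)^{\af}$ be the set of invariant elements of $\QT (A).$
For $r \geq 0,$ the algebra $B$ has {\emph{$r$-comparison}} if
$c \precsim_B d$ whenever $c, d \in \Mi (B)_+$ satisfy
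$d_{\sm} (c) + r < d_{\sm} (d)$ for all $\sm \in \QT (B).$
The radius of comparison $\rc (B)$ is the infimum of all such
$r$~\cite{Tm}.
Likewise, $(A, \af)$ has {\emph{$r$-comparison}} if $a \precsim_{\af} b$
whenever $a, b \in \Mi (A)_+$ satisfy $d_{\ta} (a) + r < d_{\ta} (b)$ for
all $\ta \in \QT (A)^{\af}.$
The dynamical radius of comparison $\rc (A, \af)$ is the infimum of all
such $r$~\cite{AP}.
The infimum of the empty set is $\infty.$

Since $A$ need not be exact, we must first match up the quasitraces.

\begin{prp}\label{QT}
Restriction is a bijection from $\QT (B)$ to $\QT (A)^{\af}.$
\end{prp}

\begin{proof}
By Theorem~II.2.2 of~\cite{BH}, the assignment $\sm \mapsto d_{\sm}$ is a
bijection from the normalized $2$-quasitraces on a unital C*-algebra to
its normalized lower semicontinuous dimension functions.

The restriction of any $\sm \in \QT (B)$ is invariant, since the action
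is implemented by unitaries in $B.$
By Lemma~\ref{Small}, there are nonzero $z \in A_+$ with $d_{\sm} (z)$
arbitrarily small.
So Proposition~\ref{Approx} shows that $d_{\sm} (c)$ is the supremum of
$d_{\sm} (a)$ over all $a \in \Mi (A)_+$ with $a \precsim_B c.$
Therefore restriction is injective.

Now let $\ta \in \QT (A)^{\af}.$
For $c \in \Mi (B)_+,$ define
\[
\ld (c) = \sup \{ d_{\ta} (a) \colon
   {\mbox{$a \in \Mi (A)_+$ and $a \precsim_B c$}} \}.
\]
By Lemma~\ref{CPToSum}(3), $\ld$ agrees with $d_{\ta}$ on $\Mi (A)_+.$
It is monotone for $\precsim_B,$ hence finite, and clearly
$\ld (c_1 \oplus c_2) \geq \ld (c_1) + \ld (c_2).$
Lemma~\ref{Facts}(2) gives
$\ld (c) = \sup_{\ep > 0} \ld ( (c - \ep)_+ ),$ so $\ld$ is lower
semicontinuous.
For $\ep > 0$ and nonzero $z \in A_+,$ Proposition~\ref{Approx} gives
$a_1, a_2 \in \Mi (A)_+$ with $a_j \precsim_B c_j$ and
$(c_j - \ep)_+ \precsim_B a_j \oplus z.$
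Therefore
\[
\ld ( (c_1 \oplus c_2 - \ep)_+ )
 \leq \ld (c_1) + \ld (c_2) + 2 d_{\ta} (z).
\]
Since $d_{\ta} (z)$ and $\ep$ can be taken arbitrarily small, $\ld$ is
additive.
So $\ld = d_{\sm}$ for some $\sm \in \QT (B),$ and $\sm$ restricts to
$\ta.$
\end{proof}

\begin{thm}\label{RcThm}
Let $A$ be an infinite dimensional unital C*-algebra which has a tracial
state, and let $\af$ be an action of a countably infinite amenable group
$G$ on $A$ which has the tower property.
Then
\[
\rc (A, \af) = \rc ( C^* (G, A, \af) ).
\]
\end{thm}

\begin{proof}
Let $r \geq 0$ and $\et > 0.$

Suppose first that $B$ has $r$-comparison.
We show that $(A, \af)$ has $(r + \et)$-comparison.
Let $a, b \in M_n (A)_+$ satisfy $d_{\ta} (a) + r + \et < d_{\ta} (b)$ for
all $\ta \in \QT (A)^{\af}.$
Then $a \precsim_B b.$
If $b$ is purely positive, Theorem~\ref{Order} gives
$a \precsim_{\af} b.$
Otherwise we may assume that $b$ is a projection, necessarily nonzero.
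By Lemma~\ref{Small}, there is a positive element $y \in b M_n (A) b$ of
norm one such that $d_{\sm} (y) < \et$ for all $\sm \in \QT (B).$
Set $b_0 = (b - 2 y)_+.$
Then $b \leq b_0 + 2 y,$ so $d_{\sm} (a) + r < d_{\sm} (b_0)$ for all
$\sm \in \QT (B).$
Hence $a \precsim_B b_0.$
The element $(2 y - b)_+$ is nonzero, is orthogonal to $b_0,$ and is in
$b M_n (A) b.$
Choose a purely positive element $z$ in the hereditary subalgebra it
generates.
Theorem~\ref{Order} gives $a \precsim_{\af} b_0 \oplus z \precsim_A b.$

Suppose now that $(A, \af)$ has $r$-comparison.
We show that $B$ has $(r + 2 \et)$-comparison.
Let $c, d \in \Mi (B)_+$ satisfy $d_{\sm} (c) + r + 2 \et < d_{\sm} (d)$
for all $\sm \in \QT (B),$ and let $\ep > 0.$
Set $\ph (t) = \min (t / \ep, \, 1).$
The sets
\[
\{ \sm \in \QT (B) \colon
  \sm (\ph (c)) + r + 2 \et < d_{\sm} ( (d - \dt)_+ ) \}
\]
are open, increase as $\dt$ decreases to $0,$ and cover $\QT (B).$
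Since $d_{\sm} ( (c - \ep)_+ ) \leq \sm (\ph (c)),$ compactness gives
$\dt > 0$ such that
\[
d_{\sm} ( (c - \ep)_+ ) + r + 2 \et < d_{\sm} ( (d - \dt)_+ )
\]
for all $\sm \in \QT (B).$
Choose a nonzero $z \in A_+$ with $d_{\sm} (z) < \et$ for all
$\sm \in \QT (B).$
By Proposition~\ref{Approx}, there are $a, b \in \Mi (A)_+$ such that
\[
a \precsim_B (c - \ep)_+, \qquad
(c - 2 \ep)_+ \precsim_B a \oplus z, \qquad
b \precsim_B d, \qquad
(d - \dt)_+ \precsim_B b \oplus z.
\]
Then for all $\sm \in \QT (B)$ we have
\[
d_{\sm} (a \oplus z) + r < d_{\sm} ( (c - \ep)_+ ) + r + \et
 < d_{\sm} ( (d - \dt)_+ ) - \et < d_{\sm} (b).
\]
By Proposition~\ref{QT}, it follows that
$d_{\ta} (a \oplus z) + r < d_{\ta} (b)$ for all $\ta \in \QT (A)^{\af}.$
So $a \oplus z \precsim_{\af} b,$ whence $(c - 2 \ep)_+ \precsim_B d.$
As $\ep$ is arbitrary, $c \precsim_B d.$

Since $\et$ is arbitrary, the two infima are equal.
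\end{proof}

\begin{cor}\label{Mdim}
Let $h$ be a minimal homeomorphism of an infinite compact metric space
$X,$ and let $\af$ be the induced action of $\Z$ on $C (X).$
Then
\[
\rc (C (X), \af) = \tfrac{1}{2} \, \mdim (h),
\]
including when $\mdim (h) = \infty.$
\end{cor}

\begin{proof}
The action is free, so Proposition~\ref{CommTP} and Theorem~\ref{RcThm}
give $\rc (C (X), \af) = \rc ( C^* (\Z, C (X), \af) ).$
The main theorem of~\cite{OA} states that, for every such $h,$ the right
side is $\frac{1}{2} \mdim (h).$
\end{proof}

In the same way, the results of \cite{N1}, \cite{N2}, and~\cite{EN}
relating mean dimension to the radius of comparison for other groups
become results about $\rc (C (X), \af)$ whenever
Proposition~\ref{CommTP} applies.

\section{Examples}\label{Sec:Ex}

All the examples in this section come from minimal homeomorphisms, so
they have the tower property.
The first shows that the equivalence in~\cite{AP} between Kerr's
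comparison and the vanishing of $\rc (C (X), \af)$ does not extend from
zero dimensional spaces to general ones.

\begin{exa}\label{PosEx}
Let $h$ be a minimal homeomorphism with positive mean dimension, as
constructed in~\cite{LW}.
It has comparison, by~\cite{Nr}.
However, $\rc (C (X), \af) > 0$ by Corollary~\ref{Mdim}.
In particular, the order described in Corollary~\ref{Birkhoff} is not
determined by the invariant measures.
\end{exa}

The other examples involve projections, for which one step
subequivalence is very rigid.

\begin{lem}\label{Rigid}
Let $\af$ be an action of $G$ on a unital C*-algebra $A$ with a faithful
invariant tracial state $\ta.$
Let $p \in \Mi (A)$ be a projection, and let $b \in \Mi (A)_+$ satisfy
$p \precsim_{\af, 0} b$ and $d_{\ta} (b) \leq \ta (p).$
Then there are projections $q, p_1, \ldots, p_n \in \Mi (A)$ and elements
$g_1, \ldots, g_n \in G$ such that $b \sim_A q,$ and such that $p$ and $q$
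are Murray-von Neumann equivalent to $\bigoplus_j p_j$ and
$\bigoplus_j \af_{g_j} (p_j)$ respectively.
\end{lem}

\begin{proof}
Take $\ep = \frac{1}{2}$ in Definition~\ref{DynDfn}, getting $\dt,$ $g_j,$
and $x_j.$
There is $\gm > 0$ with $p \precsim_A \bigoplus_j (x_j - \gm)_+.$
So
\[
\ta (p) \leq \sum_j d_{\ta} ( (x_j - \gm)_+ ) \leq \sum_j d_{\ta} (x_j)
 \leq d_{\ta} ( (b - \dt)_+ ) \leq d_{\ta} (b) \leq \ta (p).
\]
Equality holds throughout.
By faithfulness, $x_j$ has no spectrum in $(0, \gm)$ and $b$ has none in
$(0, \dt).$
Let $p_j$ and $q$ be their support projections.
Then $p \precsim_A \bigoplus_j p_j$ and
$\bigoplus_j \af_{g_j} (p_j) \precsim_A q.$
All four projections have the same trace, so these subequivalences are
Murray-von Neumann equivalences.
\end{proof}

In the remaining examples we identify projections over $C (X)$ with
complex vector bundles over $X.$

\begin{exa}\label{NotTrans}
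We show that $\precsim_{\af, 0}$ need not be transitive.
Let $X = \T^2 \times \Z / 2 \Z.$
Choose $\theta \in \T^2$ such that $\theta^2$ generates a dense subgroup,
and set $h (\zeta, i) = (\theta \zeta, \, i + 1).$
Then $h$ is minimal.
A bundle over $X$ is a pair $(V_0, V_1)$ of bundles over $\T^2.$
Since rotations of $\T^2$ are homotopic to the identity, the generator of
the action sends $(V_0, V_1)$ to a bundle isomorphic to $(V_1, V_0).$

Let $L$ be a nontrivial line bundle over $\T^2.$
Bundles over a connected surface are classified by rank and first Chern
class, so $L \oplus L^*$ is trivial.
Set
\[
p = (L, L^*), \qquad q = (\C^2, 0), \andeqn r = (\C, \C).
\]
Writing $p = (L, 0) \oplus (0, L^*)$ and moving the second summand, we
get $p \precsim_{\af, 0} q.$
Writing $q = (\C, 0) \oplus (\C, 0)$ and moving the second summand, we
get $q \precsim_{\af, 0} r.$

Suppose $p \precsim_{\af, 0} r,$ and let $p_1, \ldots, p_n$ be as in
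Lemma~\ref{Rigid}.
One of the bundles $p_j$ restricts to $L$ on $\T^2 \times \{ 0 \}.$
So $L$ is isomorphic to a summand of the restriction of $r$ to one of the
components of $X.$
This restriction is a trivial line bundle, which is a contradiction.
\end{exa}

\begin{exa}\label{Sphere}
Theorem~\ref{Order} fails if $b$ is allowed to be a projection.
Let $h$ be a minimal homeomorphism of $S^5$~\cite{FH}.
Since $\pi_4 (U (2)) \cong \Z / 2 \Z$ and $\pi_4 (U (n)) = 0$ for
$n \neq 2,$ there is a nontrivial bundle $b$ of rank two over $S^5,$ while
bundles of all other ranks are trivial.
Set $a = 1_2.$
Then $\Sm_F (a) = \Sm_F (b)$ whenever $| F | \geq 2,$ so Conditions (3)
and~(4) of Theorem~\ref{Order} hold.
Also $a \oplus 1$ is equivalent to $b \oplus 1,$ and the crossed product
has stable rank one~\cite{LN}, so Condition~(2) holds.

However, every summand of the trivial bundle of rank two is trivial.
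Every term in a chain of one step subequivalences ending at $b$ has
dimension at most $2$ with respect to an invariant tracial state.
By Lemma~\ref{Rigid} and induction, every term in such a chain which
starts at $(a - \frac{1}{2})_+$ is Cuntz equivalent to $1_2.$
This is false for $b.$
So Condition~(1) fails.
\end{exa}

\begin{exa}\label{Rot}
Theorem~\ref{CuThm} does not extend to the compact classes in $\Cu (B).$
Let $h$ be rotation of the circle by $2 \pi \theta,$ with
$\theta \in (0, 1)$ irrational.
The crossed product $B$ contains a projection $p$ with trace
$\theta$~\cite{Rf}.
Suppose $\cl{p}$ were the supremum of an increasing sequence in the range
of $\io_*.$
By compactness, $\cl{p} = \io_* (\cl{a})$ for some $a.$
This element $a$ is not purely positive, so it is Cuntz equivalent to a
projection over $C (\T).$
Such a projection has integer trace, which is a contradiction.
\end{exa}

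\end{document}
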